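\documentclass[prc,amsmath,amssymb,twocolumn,floatfix,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{A Noncanceling Breakup Correction to the High Energy $^3$He Beam Polarization Measurements with HJET}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Electron-Ion Collider (EIC) program calls for the helion ($^3$He) beam polarization to be known to 1\%. It has been proposed to obtain it from the ratio of the beam and target spin asymmetries measured by the polarized hydrogen jet polarimeter (HJET), which does not resolve most helion breakup events from elastic ones. Earlier analyses concluded that the breakup cancels in this ratio, to 0.1--0.3\% after extrapolation to zero recoil energy $T_R$. Here, the sum over breakup states is carried out in Glauber theory for a space-symmetric helion, to all orders of multiple scattering, for any acceptance, and without a model of the breakup spectrum. The cancellation does not hold. The Wigner rotation of the neutron spin gives a hadronic breakup amplitude that interferes with Coulomb dipole breakup. For full acceptance, the resulting relative error in the polarization at $T_R\to0$ is $(d\ln\sigma_\text{tot}/d\ln R)/(12|\kappa_h|)$, where $\sigma_\text{tot}$ is the proton-helion cross section, $R$ is the helion radius, and $\kappa_h=-1.398$. It is positive for every such wave function and is not removed by extrapolation. For a Gaussian wave function at 100\,GeV/nucleon, the error is $+0.7\%$ at $T_R=0$ and $-5.6\%$ at 10\,MeV. A formula for the $T_R\to0$ limit that holds for an arbitrary helion wave function is also derived.
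\end{abstract}

\maketitle

\section{Introduction}

For the spin program of the Electron-Ion Collider (EIC), the polarization $P_h$ of the helion ($^3$He, $h$) beam has to be measured with~\cite{YR}
\begin{equation}
 \sigma_P^\text{syst}/P_h\lesssim1\%.
 \label{eq:req}
\end{equation}
The Polarized Atomic Hydrogen Gas Jet Target (HJET)~\cite{Zelenski,HJET} has been proposed for this task~\cite{Feasibility}. It counts recoil protons with kinetic energy $T_R=-t/2m\lesssim10$\,MeV, where $m$ is the nucleon mass, and records two left-right asymmetries, one correlated with the beam spin and one with the jet spin. For elastic scattering in this Coulomb-nuclear interference region, their ratio is~\cite{BKLST,Buttimore,Feasibility}
\begin{equation}
 \frac{a_\text{beam}}{a_\text{jet}}=\frac{P_h}{P_\text{jet}}\,
 \frac{\kappa_h-2I_5^{hp}-2R_5^{hp}\,T_R/T_c}{\kappa_p-2I_5^{ph}-2R_5^{ph}\,T_R/T_c}.
 \label{eq:elastic}
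\end{equation}
Here, $\kappa_p=1.793$, $\kappa_h=\mu_h/2-1/3=-1.398$, and $T_c\approx0.7$\,MeV. The small parameters $r_5=R_5+iI_5$ describe the hadronic spin flip.

The data also contain the breakup events $h\to pd$ and $h\to ppn$. Because of them, the polarization found from Eq.~(\ref{eq:elastic}) is
\begin{equation}
 P_\text{meas}(T_R)=P_h\,[1+\xi(T_R)].
 \label{eq:xi}
\end{equation}
The procedure of Ref.~\cite{Feasibility} extrapolates $P_\text{meas}$ to $T_R\to0$.

The function $\xi$ was studied by Poblaguev in Refs.~\cite{Breakup,Improved,Asym}, with a breakup spectrum fitted to deuteron data. In Ref.~\cite{Improved}, the breakup-to-elastic ratio was taken to be the same for the electromagnetic and hadronic amplitudes. The leading corrections then cancel, and the remaining error after a linear extrapolation was estimated to be below 0.3\%. In Ref.~\cite{Asym}, differences of 10--20\% between the breakup corrections were allowed for. The correction to the ratio was estimated at about 1\% or less, and at about 0.1\% after extrapolation. In these works, $\xi$ vanishes at $T_R=0$. The more recent Glauber analysis of HJET data~\cite{Framework} deals with elastic $p^\uparrow A$ scattering.

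Here, $\xi(T_R)$ will be calculated rather than estimated. The framework is that of Ref.~\cite{Improved}: Glauber theory and a space-symmetric helion ground state. The breakup model is replaced by an exact sum over final states. It will be shown that a term missing from the earlier analyses dominates $\xi$, reaches several percent, and survives at $T_R\to0$ with a size comparable to the whole budget (\ref{eq:req}).

\section{Spin Asymmetries with the Breakup Events Included}

The scattering is considered in the helion rest frame. The jet proton moves along $z$, the momentum $\bm q$ given to the helion is along $x$, with $q^2=2mT_R$, and the spins are along $y$.

A final state with excitation energy $\Delta$ shifts the recoil proton hit, relative to the elastic one, by
\begin{equation}
 \zeta=L\sqrt{\frac{m}{2T_R}}\,\frac{\Delta}{E_\text{beam}},
 \label{eq:zeta}
\end{equation}
as follows from Eq.~(23) of Ref.~\cite{Improved}. Here, $L=77$\,cm and $E_\text{beam}$ is the beam energy per nucleon. At given $T_R$, the detector and the event selection are therefore described by an acceptance $\epsilon(\Delta)\ge0$, normalized to $\epsilon(0)=1$.

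Scattering amplitudes are operators on the internal helion states. For two of them, define
\begin{align}
 \langle X,Y\rangle&=\sum_f\epsilon(\Delta_f)\,\langle f|X|0\rangle^*\langle f|Y|0\rangle\nonumber\\
 &=\langle0|X^\dagger\,\epsilon(\mathcal H)\,Y|0\rangle,
 \label{eq:product}
\end{align}
where $\mathcal H$ is the internal Hamiltonian counted from the ground state energy. The sum covers the elastic, $pd$, and $ppn$ states with their full final state interaction. For $\epsilon\equiv1$, it reduces by closure~\cite{Franco} to the ground state average $\langle X^\dagger Y\rangle$.

If $F$ is the full amplitude, the event rate is proportional to
\begin{equation}
 \langle F,F\rangle=N_0+P_\text{jet}N_p+P_hN_h .
\end{equation}
The unpolarized rate $N_0$ drops out of the asymmetry ratio,
\begin{equation}
 \frac{a_\text{beam}}{a_\text{jet}}=\frac{P_h}{P_\text{jet}}\,\frac{N_h}{N_p},
\end{equation}
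so only $N_p$ and $N_h$ are needed.

The following approximations are made throughout. The Glauber amplitude is taken in the high energy limit, and single-spin terms are kept to first order in $1/m$. The $pp$ and $pn$ nonflip amplitudes are equal, and the spin-flip ones have the same slope. One-photon exchange, with a common nucleon form factor, is added to the hadronic amplitude. As in Eq.~(\ref{eq:elastic}), the Coulomb phase and the absorptive corrections to photon exchange are left out.

\section{Spin-Flip Amplitudes in the Helion Rest Frame}
\label{sec:amp}

A fast proton couples to the component $J^0-J^3$ of the nucleon current. For a nucleon at rest with Dirac and Pauli couplings $F_1$ and $F_2$, one has $J^0=F_1$ and a spin current $i(F_1+F_2)\,\bm\sigma\times\bm q/2m$. Hence,
\begin{equation}
 J^0-J^3=F_1+(F_1+F_2)\,\frac{iq}{2m}\,\sigma^y .
 \label{eq:current}
\end{equation}
A helicity conserving interaction, $F_2=0$, thus still depends on the rest frame spin. This is the Wigner--Melosh rotation~\cite{Melosh}. The corresponding term of the hadronic amplitude is known from Glauber calculations of $pd$ scattering~\cite{Sorensen,Platonova}; see Eq.~(14) of Ref.~\cite{Platonova}.

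Accordingly, the amplitudes for scattering off nucleon $j$ are
\begin{align}
 f_j^\text{had}&=f(q)\Big[1+\frac{iq}{2m}\big\{2\hat r_j\sigma_\text{jet}+(1+2\hat r_j)\sigma_j^y\big\}\Big],
 \label{eq:fhad}\\
 f_j^\text{em}&=c(q)\Big[Z_j+\frac{iq}{2m}\big\{\kappa_pZ_j\sigma_\text{jet}+\mu_j\sigma_j^y\big\}\Big].
 \label{eq:fem}
\end{align}
Here, $Z_j$ and $\mu_j=Z_j+\kappa_j$ are the nucleon charge and magnetic moment, and
\begin{equation}
 f=(i+\rho)\sigma_Ne^{-Bq^2/2},\qquad c=-\frac{8\pi\alpha}{q^2}\,G(q),
\end{equation}
with the nucleon cross section $\sigma_N$ and a real form factor $G$, $G(0)=1$. The parameter $\hat r_j=r_5/(i+\rho)$ equals $\hat r_p$ for $pp$ and $\hat r_n$ for $pn$ scattering. By charge symmetry, $\hat r_n$ describes the spin flip of either particle in $pn$ scattering. The jet spin operator $\sigma_\text{jet}$ is oriented so that the two single-spin asymmetries coincide in $pp$ scattering.

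Let $\bm s_j$ be the transverse position of nucleon $j$ and $x_j$ its $x$ component. The nonflip hadronic amplitude is~\cite{Franco}
\begin{align}
 H&=2i\int d^2b\,e^{i\bm{q}\cdot\bm{b}}\Big\{1-\prod_{j=1}^3\big[1-\Gamma(\bm b-\bm s_j)\big]\Big\},
 \label{eq:H}\\
 \Gamma(\bm b)&=\gamma\,e^{-b^2/2B},\qquad\gamma=\frac{(1-i\rho)\sigma_N}{4\pi B}.
\end{align}
In every term of the multiple scattering series, a momentum $\bm q_j$ given to nucleon $j$ comes with the factor $e^{i\bm q_j\cdot\bm s_j}$. Thus, $iq_{jx}$ may be replaced by $\partial_j=\partial/\partial x_j$. To all orders of the series, the hadronic terms linear in $\sigma_\text{jet}$ and $\sigma_j^y$ are
\begin{equation}
 \frac1{2m}\sum_j\big[2\hat r_j\sigma_\text{jet}+(1+2\hat r_j)\sigma_j^y\big]\,\partial_jH .
 \label{eq:shift}
\end{equation}
For $r_5=0$, this says that a polarized nucleon is seen by the fast proton displaced sideways by $1/2m=0.105$\,fm.

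A translation of all three nucleons multiplies $H$ by a phase, so
\begin{equation}
 \sum_j\partial_jH=iqH .
 \label{eq:transl}
\end{equation}
For $\hat r_n=\hat r_p$, the jet spin term in Eq.~(\ref{eq:shift}) is then proportional to $H$, which is the result of Refs.~\cite{KT,Improved}. The helion spin term is not proportional to $H$.

Each amplitude is a function of the internal coordinates times $e^{iqX}$, where $X=(x_1+x_2+x_3)/3$. This common factor only fixes the recoil momentum and is dropped in Eq.~(\ref{eq:product}).

\section{Inelastic Contributions to the Asymmetries}

\subsection{An Exact Expression for a Space-Symmetric Helion}
\label{sec:exact}

Let the nucleons 1 and 2 be the protons. The ground state is taken to be a fully symmetric $S$-wave function of the coordinates, with the protons in a spin singlet and the neutron carrying the spin. Its spatial form is arbitrary. If $\epsilon\not\equiv1$, it is also assumed that $\mathcal H$ acts only on the coordinates and is symmetric in the three nucleons, which is the Wigner limit~\cite{Wigner}.

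In this state, $\sigma_3^y$ averages to $P_h$, while the proton spins and $\sigma_3^x$ average to zero. Spin-independent terms of order $1/m$, such as the convection current, do not contribute to $N_p$ or $N_h$ at this order. Put $\eta_j=e^{iqx_j}$ and $C=c\,(\eta_1+\eta_2)$. Equations (\ref{eq:fem}) and (\ref{eq:shift}) give
\begin{align}
 mN_p&=\re\big\langle H+C,\ iq\kappa_pC+2\textstyle\sum_j\hat r_j\partial_jH\big\rangle,
 \label{eq:Np0}\\
 mN_h&=\re\big\langle H+C,\ iq\mu_3c\,\eta_3+(1+2\hat r_n)\partial_3H\big\rangle .
 \label{eq:Nh0}
\end{align}
The neutron moment $\mu_3$ is identified with $\mu_h$. The correction found below to $\kappa_h$ does not depend on its value.

The operators are now split into symmetric and mixed-symmetry parts,
\begin{align}
 \bar\eta&=\tfrac13(\eta_1+\eta_2+\eta_3),\qquad \tilde\eta=\eta_3-\bar\eta,\nonumber\\
 K&=\partial_3H-\tfrac13iqH .
\end{align}
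Then $C=c\,(2\bar\eta-\tilde\eta)$ and, by Eq.~(\ref{eq:transl}),
\begin{equation}
 \sum_j\hat r_j\partial_jH=\tfrac13(2\hat r_p+\hat r_n)\,iqH+(\hat r_n-\hat r_p)K .
\end{equation}

The sum of $\tilde\eta$ over the three cyclic permutations of the nucleons is zero. By Eq.~(\ref{eq:transl}), the same is true of $K$. The product (\ref{eq:product}) is invariant under permutations. So, for any symmetric operator $S$, in particular for $1$, $\bar\eta$, and $H$,
\begin{equation}
 \langle S,\tilde\eta\rangle=\langle S,K\rangle=0 .
 \label{eq:orth}
\end{equation}
The case $S=1$ shows that $\tilde\eta$ and $K$ lead only to breakup states.

Define
\begin{equation}
 U=\im\langle\bar\eta,H\rangle,\qquad
 V=\langle H,H\rangle+2c\,\langle\bar\eta,H\rangle .
\end{equation}
From Eq.~(\ref{eq:orth}) and the reality of $c$, $\langle\bar\eta,\bar\eta\rangle$, and $\langle\tilde\eta,\tilde\eta\rangle$, one obtains
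\begin{align}
 \re i\langle H+C,C\rangle&=2cU,\nonumber\\
 \re i\langle H+C,\eta_3\rangle&=U,\nonumber\\
 \langle H+C,H\rangle&=V,\qquad \im V=2cU,\nonumber\\
 \langle H+C,K\rangle&=-c\,\langle\tilde\eta,K\rangle .
\end{align}
Substitution into Eqs.~(\ref{eq:Np0}) and (\ref{eq:Nh0}) gives a common factor $2qcU/m$ in $N_p$ and $N_h$, and
\begin{equation}
 \frac{N_h}{N_p}=
 \frac{\kappa_h-\frac23\tau_n+\re\left[(1+2\hat r_n)\,\delta\kappa\right]}
      {\kappa_p-\frac23(2\tau_p+\tau_n)+\re\left[2(\hat r_n-\hat r_p)\,\delta\kappa\right]},
 \label{eq:main}
\end{equation}
where
\begin{equation}
 \delta\kappa=-\frac{\langle\tilde\eta,K\rangle}{2qU},\qquad
 \tau_{p,n}=\frac{\im(\hat r_{p,n}V)}{2cU}.
 \label{eq:dk}
\end{equation}
Equation (\ref{eq:main}) holds for any acceptance and to all orders of multiple scattering.

If only elastic events are accepted, then $\delta\kappa=0$ and, neglecting form factors and $\rho$, $\tau=I_5+R_5T_R/T_c$. For $\hat r_n=\hat r_p$, Eq.~(\ref{eq:elastic}) is recovered, with $r_5^{ph}=r_5$ and $r_5^{hp}=r_5/3$~\cite{KT,BLT}. Notably, the term $-1/3$ in $\kappa_h$ has come from the unity in the factor $1+2\hat r_n$. The same unity multiplies $\delta\kappa$, so the new term cannot be omitted while $\kappa_h$ is kept.

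Breakup into symmetric final states affects only $U$ and $\tau_{p,n}$. The factor $U$ cancels, and this is the cancellation found in Refs.~\cite{Improved,Asym}. The breakup changes $\tau_{p,n}$ only by terms that are proportional to $r_5$ and vanish at $T_R\to0$. Mixed-symmetry final states behave differently. Their nonflip hadronic amplitude is zero, but their Coulomb amplitude $-c\tilde\eta$ and spin-dependent hadronic amplitude $K/2m$ are not. The proportionality assumed in Eq.~(45) of Ref.~\cite{Improved} fails for these states, and the nonflip hadronic breakup rate does not constrain their contribution.

In the rest of this section, $r_5=0$. Then,
\begin{equation}
 \xi(T_R)=\re\delta\kappa/\kappa_h .
 \label{eq:xidk}
\end{equation}

\subsection{Single Scattering}

The first term of the series (\ref{eq:H}) is $H=3f\bar\eta$, for which $K=iqf\tilde\eta$ and $U=3\im f\,\langle\bar\eta,\bar\eta\rangle$. Therefore,
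\begin{equation}
 \re\delta\kappa=\frac{\langle\tilde\eta,\tilde\eta\rangle}{6\,\langle\bar\eta,\bar\eta\rangle}\ge0 .
 \label{eq:single}
\end{equation}
All accepted breakup states contribute with the same sign.

For $\epsilon\equiv1$, introduce the pair form factor $F_{12}(q)=\langle e^{iq(x_1-x_2)}\rangle$. Then $\langle\bar\eta,\bar\eta\rangle=(1+2F_{12})/3$. Also, $\langle\bar\eta,\bar\eta\rangle+\langle\tilde\eta,\tilde\eta\rangle=\langle\eta_3,\eta_3\rangle=1$. Thus,
\begin{equation}
 \re\delta\kappa=\frac{1-F_{12}}{3(1+2F_{12})}
 =\frac{m\langle r^2\rangle}{9}\,T_R+O(T_R^2),
 \label{eq:single1}
\end{equation}
where $\langle r^2\rangle=\langle r_{12}^2\rangle/3$ is the mean square point-nucleon radius.

Equation (\ref{eq:single1}) has a simple check. At large $q$, $F_{12}\to0$ and $N_h/N_p\to\mu_3/2\kappa_p$. This is the ratio for incoherent scattering off free nucleons, in which the beam asymmetry comes from one neutron and the jet asymmetry from two protons. The ratio has to move from $(\mu_3/2-1/3)/\kappa_p$ to this value as the breakup sets in, so it could not have stayed constant.

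\subsection{The Limit of Zero Recoil Energy}

With multiple scattering, the forward amplitude depends on the positions of the nucleons,
\begin{equation}
 \im H|_{q=0}=\hat\sigma(\bm s_1,\bm s_2,\bm s_3),\qquad\langle\hat\sigma\rangle=\sigma_\text{tot}.
\end{equation}
As in any diffractive dissociation~\cite{GoodWalker}, such an amplitude breaks up the nucleus even at $q=0$. For $q\to0$, one has $\tilde\eta\to iq\,(x_3-X)$, $K\to\partial_3H|_{q=0}$, and $U\to\sigma_\text{tot}$. For $\epsilon\equiv1$, Eq.~(\ref{eq:dk}) gives
\begin{equation}
 \re\delta\kappa(0)=-\frac{\langle(x_3-X)\,\partial_3\hat\sigma\rangle}{2\sigma_\text{tot}} .
 \label{eq:dk0}
\end{equation}
The three nucleons and the two transverse directions are equivalent, and $\hat\sigma$ is translation invariant. So,
\begin{equation}
 \langle(x_3-X)\,\partial_3\hat\sigma\rangle
 =\frac16\Big\langle\sum_j\bm s_j\cdot\bm\nabla_j\hat\sigma\Big\rangle
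 =\frac16\,\frac{d\sigma_\text{tot}}{d\ln R},
\end{equation}
where the derivative refers to a uniform dilation of the wave function at fixed $\Gamma$. Consequently,
\begin{equation}
 \xi(0)=\frac1{12|\kappa_h|}\,\frac{d\ln\sigma_\text{tot}}{d\ln R}.
 \label{eq:intercept}
\end{equation}
A larger helion is less shadowed, so $\xi(0)$ should be positive.

This can be proved, with bounds. For $\rho=0$, the Gaussian integrals in Eq.~(\ref{eq:H}) give
\begin{equation}
 \frac{\hat\sigma}{3\sigma_N}=1-\frac\gamma6\sum_{i<j}e^{-w_{ij}}+\frac{\gamma^2}9\,e^{-w},
 \label{eq:sigmahat}
\end{equation}
where $w_{ij}=(\bm s_i-\bm s_j)^2/4B$ and $w=\frac23\sum_{i<j}w_{ij}$. Introduce two averages over the pair density,
\begin{equation}
 u=\langle e^{-w_{12}}\rangle,\qquad W=\langle w_{12}\,e^{-w_{12}}\rangle=B\,\frac{\partial u}{\partial B}.
\end{equation}
Since $w_{ij}\propto R^2$ under the dilation,
\begin{equation}
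 \frac1{3\sigma_N}\frac{d\sigma_\text{tot}}{d\ln R}=\gamma W-\frac{4\gamma^2}9\,\langle w_{12}\,e^{-w}\rangle .
\end{equation}
The identity $w=w_{12}+(2\bm s_3-\bm s_1-\bm s_2)^2/12B$ shows that $w\ge w_{12}$. Hence, $0\le\langle e^{-w}\rangle\le u$ and $0\le\langle w_{12}e^{-w}\rangle\le W$. For $\gamma<1$, it follows that
\begin{equation}
 \frac{\gamma W\,(1-4\gamma/9)}{1-\gamma u/2+\gamma^2u/9}
 \le12|\kappa_h|\,\xi(0)\le
 \frac{\gamma W}{1-\gamma u/2}.
 \label{eq:bounds}
\end{equation}
So, $\xi(0)>0$ for every space-symmetric wave function. The bounds depend only on the pair density.

\subsection{The Limit for an Arbitrary Wave Function}

The origin of $\xi(0)$ does not depend on the symmetry assumed above. To see this, it is convenient to use light-front transverse coordinates, counted from the center of momentum. The displacement in Eq.~(\ref{eq:shift}) is then a property of the wave function. The one-photon amplitude, including the nucleon spin terms, is
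\begin{align}
 \mathcal C&=c\,[Z_h+iq\,\hat d+O(q^2)],\qquad Z_h=2,\nonumber\\
 \hat d&=\sum_j\Big(Z_jx_j+\frac{\kappa_j\sigma_j^y}{2m}\Big).
\end{align}
For a fully polarized helion, the light-front dipole moment is the anomalous magnetic moment~\cite{Burkardt}, $\langle\hat d\rangle=Z_h\kappa_h/2m$.

By time reversal invariance, the term $\langle\mathcal C,\mathcal C\rangle$ has no single-spin asymmetry~\cite{ChristLee}. The term $\langle H,H\rangle$ is finite at $q\to0$. With $H_0=H|_{q=0}$, the interference term is
\begin{equation}
 2cZ_h\re\langle0|H|0\rangle+2cq\,\im\langle\hat d,H_0\rangle+O(q^0).
\end{equation}
The first term is purely elastic, because the total charge cannot excite the nucleus. The second is of order $1/q$. Its elastic part, $2cq\langle\hat d\rangle\sigma_\text{tot}$, is the usual $\kappa_h$ term, and its inelastic part is of the same order in $q$.

The jet spin amplitude is $iq\kappa_p\sigma_\text{jet}\,\mathcal C/2m$. At order $1/q$, it contains only the total charge, so $N_p$ receives no breakup contribution. There is thus nothing in $N_p$ against which the inelastic part of $N_h$ could cancel. For any nuclear Hamiltonian and any acceptance,
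\begin{equation}
 \xi(0)=\frac{\im\sum_{f\ne0}\epsilon(\Delta_f)\,\langle0|\hat d|f\rangle\langle f|H_0|0\rangle}
             {\sigma_\text{tot}\,\langle\hat d\rangle}.
 \label{eq:general}
\end{equation}
The operators $\hat d$ and $H_0$ commute. For $\epsilon\equiv1$, one therefore has
\begin{equation}
 \xi(0)=\frac{\langle\hat d\,\hat\sigma\rangle}{\langle\hat d\rangle\langle\hat\sigma\rangle}-1 .
 \label{eq:cov}
\end{equation}
The error in the polarization is the correlation between the dipole moment of a configuration and its cross section.

In the space-symmetric state, the fluctuating part of $\hat d$ is $-(x_3-X)$, and the neutron displacement replaces $\hat\sigma$ by $\hat\sigma+\partial_3\hat\sigma/2m$. Equation (\ref{eq:cov}) then reproduces Eq.~(\ref{eq:dk0}).

\section{Evaluation of the Correction for a 100 GeV/nucleon Beam}

The values $\sigma_N=38.4$\,mb and $B=11.2\,\text{GeV}^{-2}=0.436\,\text{fm}^2$~\cite{Feasibility} give $\gamma=0.70$. The charge radii of $^3$He and $^3$H, 1.96 and 1.76\,fm~\cite{Amroun}, correspond to mean square point-proton radii of about 3.2 and 2.6\,fm$^2$. By mirror symmetry, $\langle r^2\rangle\approx3.0\,\text{fm}^2$ and $\langle r_{12}^2\rangle\approx9.0\,\text{fm}^2$. Unless stated otherwise, $\rho=0$, $r_5=0$, and $\epsilon\equiv1$.

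\subsection{The Correction at Zero Recoil Energy}

The average $u$ is related to the pair form factor by
\begin{equation}
 u=\int_0^\infty dy\,e^{-y}F_{12}\big(\sqrt{y/B}\,\big).
\end{equation}
Three pair densities with the same radius are compared: a Gaussian, a Gaussian multiplied by $r^2$ to create a correlation hole, and an exponential. With $a=\langle r_{12}^2\rangle/B$, they give, respectively,
\begin{align}
 u&=(1+a/6)^{-1},\nonumber\\
 u&=u_0(1+2u_0)/3,& u_0&=(1+a/10)^{-1},\nonumber\\
 u&=z\,[1-ze^zE_1(z)],& z&=12/a,
\end{align}
where $E_1$ is the exponential integral. In each case, $W=-a\,du/da$.

The results are listed in Table~\ref{tab:bounds}. Although $u$ varies by a factor of 1.6, $W$ varies by less than 10\%. For these densities, whatever the three-body correlations are,
\begin{equation}
 0.5\%<\xi(0)<0.9\% .
 \label{eq:range}
\end{equation}

\begin{table}[t]
\caption{\label{tab:bounds}The bounds (\ref{eq:bounds}) on $\xi(0)$ for three pair densities with $\langle r_{12}^2\rangle=9.0\,\text{fm}^2$.}
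\begin{ruledtabular}
\begin{tabular}{lccc}
Pair density & $u$ & $W$ & $\xi(0)$, \%\\
\hline
Gaussian & 0.225 & 0.175 & 0.53--0.80\\
$r^2\times$Gaussian & 0.180 & 0.169 & 0.51--0.76\\
Exponential & 0.296 & 0.183 & 0.57--0.86\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Dependence on the Recoil Energy}

For a Gaussian wave function, $\delta\kappa$ can be found in closed form at all $T_R$. Write $H=i\Phi$. Equations (\ref{eq:orth}) and (\ref{eq:dk}) give
\begin{equation}
 \delta\kappa=\frac Y{2U}-\frac16,\quad
 U=\langle\eta_3^*\Phi\rangle,\quad iqY=\langle\eta_3^*\,\partial_3\Phi\rangle .
 \label{eq:YU}
\end{equation}
In Eq.~(\ref{eq:H}), each nonempty subset $J$ of $n$ nucleons, with centroid $\bm S_J$, contributes to $\Phi$ the term
\begin{equation}
 \sigma_N\frac{(-\gamma)^{n-1}}{n}\,e^{-Bq^2/2n+i\bm q\cdot\bm S_J}
 \prod_{j\in J}e^{-(\bm s_j-\bm S_J)^2/2B}.
 \label{eq:subset}
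\end{equation}

The averages in Eq.~(\ref{eq:YU}) are translation invariant. So, the $\bm s_j$ may be treated as independent Gaussian vectors with variance $v=\langle r_{12}^2\rangle/6$ per component, and $u=B/(B+v)$. The product in Eq.~(\ref{eq:subset}) averages to $u^{n-1}$ and reduces the variance of the relative coordinates within $J$ by a factor $u$. The remaining phase $\eta_3^*\,e^{i\bm q\cdot\bm S_J}$ averages to
\begin{equation}
 \begin{cases}
 e^{-q^2vu(n-1)/2n},&3\in J,\\
 e^{-q^2v(n+1)/2n},&3\notin J.
 \end{cases}
\end{equation}
The derivative $\partial_3$ acts only on the terms with $3\in J$. It brings down $iq/n-(x_3-S_{Jx})/B$, which in the same average becomes $iq\,[1-u(n-1)/n]$.

Put $g=\gamma u$ and use $vu=B(1-u)$. Omitting the common factor $\sigma_Ne^{-Bq^2/2}$,
\begin{align}
 U={}&1+2e^{-vq^2}-g\,e^{Buq^2/4}\nonumber\\
   &-\frac g2\,e^{(B-3v)q^2/4}+\frac{g^2}3\,e^{Buq^2/3},
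 \label{eq:U}\\
 Y={}&1-g\Big(1-\frac u2\Big)e^{Buq^2/4}+\frac{g^2}3\Big(1-\frac{2u}3\Big)e^{Buq^2/3}.
 \label{eq:Y}
\end{align}
For $g=0$, these expressions reduce to Eq.~(\ref{eq:single1}). For $q=0$, they agree with Eq.~(\ref{eq:intercept}).

\begin{table}[t]
\caption{\label{tab:TR}The correction $\xi(T_R)$, in percent, for a Gaussian wave function. The rows follow from Eq.~(\ref{eq:single1}) and from Eqs.~(\ref{eq:YU}), (\ref{eq:U}), and (\ref{eq:Y}), with $v=1.5\,\text{fm}^2$, $u=0.2252$, and $g=0.1578$.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$T_R$, MeV & 0 & 2 & 4 & 6 & 8 & 10\\
\hline
Single & 0 & $-1.18$ & $-2.40$ & $-3.65$ & $-4.94$ & $-6.23$\\
All orders & $+0.73$ & $-0.43$ & $-1.65$ & $-2.92$ & $-4.23$ & $-5.56$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The values are given in Table~\ref{tab:TR}. The correction is nearly linear, with a slope of about $-0.6\%$/MeV. Such a slope would be absorbed in the fitted $R_5$ term of Eq.~(\ref{eq:elastic}), so a good linear fit would give no warning of the effect.

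An equal-weight straight line through the five points at 2--10\,MeV, the range used in Refs.~\cite{Improved,Asym}, has the intercept $+0.89\%$. Of this, $0.73\%$ is $\xi(0)$, which no choice of fit function can remove. The rest is due to curvature and depends on the wave function. In single scattering, for example, the curvature contributes $+0.11\%$ for the Gaussian pair density and $-0.14\%$ for the exponential one.

\subsection{Acceptance and Other Effects}

The numbers above assume that the breakup events pass the selection. At low $T_R$, the relevant states are those reached by the dipole operator $x_3-X$. For local forces without exchange, their total strength is $\langle r^2\rangle/3$ and their energy-weighted strength is $1/3m$. Their mean excitation energy is then $1/(m\langle r^2\rangle)=14$\,MeV. By Eq.~(\ref{eq:zeta}), this gives $\zeta\approx1.7$\,mm at $T_R=2$\,MeV, and less at higher $T_R$. The rms width of the jet is 2.5\,mm. Even if exchange forces double the mean energy, a cut that contains the elastic peak should keep most of these events. This is an estimate. Near the detector edge, at low beam energy, or with a downstream veto of the fragments, Eq.~(\ref{eq:dk}) should be used with the actual $\epsilon$.

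The hadronic spin flip changes the weight of $\delta\kappa$ as specified by Eq.~(\ref{eq:main}). If $r_5^{pn}=r_5^{pp}$, the change in $\xi(0)$ is about one percent of its value. The parametrization of Ref.~\cite{Framework} has $I_5=0.035$ for isoscalar nuclei and $I_5^{pp}=-0.005$, which implies $I_5^{pn}\approx0.075$. With these values, $\xi(0)$ is larger by about a quarter.

The $S'$ and $D$ components of the helion~\cite{Friar}, exchange currents, and inelastic shadowing have not been evaluated here. The range (\ref{eq:range}) does not include them and is not a full error estimate. One restriction on their effect follows from symmetry. Both $\hat\sigma$ and $\sum_j\kappa_j\sigma_j^y$ preserve the spatial permutation symmetry of a state. So, in Eq.~(\ref{eq:cov}), the large Pauli part of $\hat d$ gives no interference between the symmetric and mixed-symmetry components, and it enters only in proportion to the probability of the latter. The displacement term does receive corrections linear in the mixed-symmetry amplitudes. Their evaluation requires one ground state integral, Eq.~(\ref{eq:cov}), with a realistic wave function.

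\section{Summary}

The breakup correction to the $^3$He beam polarization measured by HJET was calculated in Glauber theory. For a space-symmetric helion, the result, Eq.~(\ref{eq:main}), includes all orders of multiple scattering, both breakup channels, the final state interaction, and an arbitrary acceptance.

The cancellation argued for in Refs.~\cite{Improved,Asym} was confirmed for the leading interference term and space-symmetric final states. It fails for mixed-symmetry final states, in which Coulomb breakup interferes with the hadronic amplitude generated by the Wigner rotation of the neutron spin.

The resulting error does not vanish at $T_R\to0$. For any wave function, its limit is given by Eq.~(\ref{eq:general}). For a space-symmetric one and full acceptance, it is fixed by the dependence of $\sigma_\text{tot}$ on the helion radius, Eq.~(\ref{eq:intercept}), and is strictly positive. Its value is 0.5--0.9\% for the pair densities considered. For a Gaussian wave function, the error is $+0.7\%$ at $T_R=0$ and $-5.6\%$ at 10\,MeV.

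Within the model in which they were obtained, the earlier limits of 0.1--0.3\% should thus be replaced by a calculable correction several times larger. To meet the requirement (\ref{eq:req}), the measured polarization should be divided by $1+\xi(T_R)$, or the breakup events should be vetoed.

\end{document}
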